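\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{}
\renewcommand{\theclaim}{(\Roman{claim})}
\newenvironment{subproof}{\noindent{\it Subproof. }}{\hfill$\lozenge$\smallskip}
\newcommand{\del}{\backslash}
\newcommand{\cl}{{\rm cl}}\newcommand{\si}{{\rm si}}\newcommand{\co}{{\rm co}}
\newcommand{\eps}{\varepsilon}

\title{Keeping a restriction and a minor in a $3$-connected matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Costalonga and Zhou proved that a $3$-connected matroid with a $3$-connected minor $N$ and a triangle $T$ has a $3$-connected minor consisting of $T$, a copy of $N$ and at most one further element. We replace the triangle by an arbitrary set $X$ of rank $r\ge2$. The restriction to $X$ and a copy of $N$ can be kept with at most $2r-2$ further elements, and with at most $2r-3$ in the binary case. If only the elements of $X$ have to be kept and $|X|\ge3$, the bounds are $2|X|-3$ and $2|X|-4$. All four bounds are attained for every value of $r$ or $|X|$ from three onwards. When the restriction is $3$-connected, $r-1$ further elements suffice.
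\end{abstract}
\maketitle

\section{Introduction}

We follow the notation of Oxley~\cite{Oxley}. An \textbf{$N$-minor} is a minor isomorphic to $N$, and a matroid \textbf{uses} $X$ when its ground set contains $X$. Let $\mathcal M$ be a class closed under minors and isomorphism. A family $\mathcal F$ of $3$-connected matroids is \textbf{$(3,t)$-rounded} in $\mathcal M$ if, whenever a $3$-connected $M\in\mathcal M$ has a minor isomorphic to a member of $\mathcal F$, every $t$-subset of $E(M)$ is used by such a minor. Roundedness is usually proved by reduction to small matroids, which raises the following question. How small can a $3$-connected minor $M'$ of $M$ be made if it must have an $N$-minor and retain a given set $X$? Retaining $X$ may mean that $M'$ uses $X$ or, more strongly, that $M'|X=M|X$.

Seymour~\cite{Seymour} gave a test for $(3,2)$-roundedness. Bixby and Coullard~\cite{BC} showed that one prescribed element can be added to a fixed $3$-connected minor with at most four new elements in all. Iterating their theorem gives $|E(M')|\le|E(N)|+4|X|$, with no control over $M'|X$. Costalonga~\cite{Costalonga} showed that finite families extend to finite $(3,t)$-rounded families. Sharp answers are known when no minor $N$ is prescribed: Lemos, Oxley and Reid~\cite{LOR} treated restrictions, and Boros and Oxley~\cite{BO} proved that a matroid that is minor-minimal with a given $3$-connected set of size $t\ge4$ has at most $3t-4$ elements.

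With $N$ prescribed, the case of a triangle was studied by Reid~\cite{Reid} and settled by Costalonga and Zhou. From now on, $N$ is a $3$-connected matroid with at least four elements.

\begin{theorem}[Costalonga and Zhou~\cite{CZ}]\label{cz}
Let $M$ be a $3$-connected matroid with an $N$-minor and a triangle $T$. Then $M$ has a $3$-connected minor $M'$, using $T$ and having an $N$-minor $N'$, for which $E(M')-(E(N')\cup T)$ has at most one element. If $M$ is binary, this set can be taken to be empty.
\end{theorem}

Our main result removes every hypothesis on the prescribed restriction. The bound depends only on its rank.

\begin{theorem}\label{restriction}
Let $M$ be a $3$-connected matroid with an $N$-minor, and let $X\subseteq E(M)$ with $r(X)\ge2$. Then $M$ has a $3$-connected minor $M'$ with $M'|X=M|X$ and with an $N$-minor $N'$ such that
\[|E(M')-(E(N')\cup X)|\le 2r(X)-2.\]
If $M$ is binary or $r(X)=2$, the bound can be lowered to $2r(X)-3$.
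\end{theorem}

For the weaker sense of retaining $X$ we have the following.

\begin{theorem}\label{using}
Let $M$ be a $3$-connected matroid with an $N$-minor, and let $X$ be a $t$-subset of $E(M)$ with $t\ge2$. Then $M$ has a $3$-connected minor $M'$, using $X$ and having an $N$-minor $N'$, such that
\[|E(M')-(E(N')\cup X)|\le 2t-3.\]
If $M$ is binary and $t\ge3$, the bound can be lowered to $2t-4$.
\end{theorem}

In Section~\ref{sharp} we show that both theorems are best possible, in the general and in the binary case, for every $r(X)\ge3$ and every $t\ge3$.

Costalonga and Zhou also located the extra element in Theorem~\ref{cz}: it lies on a $4$-point line or in a $4$-cocircuit with $T$. This dichotomy extends to all $3$-connected restrictions, and the binary statement extends to all projective geometries. We do not treat the finer conditions on rank and corank given in~\cite{CZ}.

\begin{theorem}\label{threeconn}
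Let $M|X$ be $3$-connected with $|X|\ge3$. Suppose that $M$ is minor-minimal subject to being $3$-connected, having $M|X$ as a restriction and having an $N$-minor. Then, for some $N$-minor $N'$, the set $Z=E(M)-(E(N')\cup X)$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $Z\subseteq\cl(X)$, $|Z|\le r(X)-1$, and $M\del e$ has no $N$-minor for $e\in Z$;
\item[(b)] $Z=\{w\}$, where $w\in\cl^*(X)$ and $M/w$ has no $N$-minor.
\end{enumerate}
If $M$ is representable over a finite field and $M|X$ is a projective geometry over that field, then $Z=\emptyset$.
\end{theorem}

Theorem~\ref{using} immediately gives a test for roundedness.

\begin{corollary}
Let $t\ge2$ and let $\mathcal F$ be a family of $3$-connected matroids with at least four elements. To verify that $\mathcal F$ is $(3,t)$-rounded in $\mathcal M$, it suffices to check the $3$-connected $M\in\mathcal M$ that have an $N$-minor for some $N\in\mathcal F$ with $|E(M)|\le|E(N)|+3t-3$. If $\mathcal M$ consists of binary matroids and $t\ge3$, then $3t-3$ may be replaced by $3t-4$.
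\end{corollary}

\section{Proofs}

When we say that $K$ is a minor of $M$, no relabelling is allowed. We write $\lambda(A)=r(A)+r^*(A)-|A|$ and call $A$ \textbf{$k$-separating} if $\lambda(A)\le k-1$. Besides orthogonality and the submodularity of $\lambda$, we use the following facts without reference.
\begin{itemize}
\item If a minor $G$ of $M$ uses $A$ and $r_G(A)=r_M(A)$, then $G|A=M|A$. Hence $\lambda_G(A)=\lambda_M(A)$ implies both $G|A=M|A$ and $G^*|A=M^*|A$.
\item A simple matroid with a spanning $3$-connected restriction on at least three elements is $3$-connected.
\item In a $3$-connected matroid with more than four elements, no triangle is a triad, and no triangle meets a $4$-element set of corank two.
\end{itemize}

\begin{lemma}\label{known}
Let $M$ be $3$-connected.
\begin{enumerate}
\item[(a)] {\rm(Bixby~\cite{Bixby})} For each $e\in E(M)$, one of $\si(M/e)$ and $\co(M\del e)$ is $3$-connected.
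\item[(b)] {\rm(Whittle~\cite[Lemma 3.8]{Whittle})} Let $T^*$ be an independent triad and let $p\in\cl(T^*)-T^*$. If $e\in T^*$ lies in no triangle contained in $T^*\cup p$, then $\si(M/e)$ is $3$-connected.
\item[(c)] {\rm(Whittle~\cite[Lemma 3.4 and Theorem 3.1]{Whittle})} If $M$ has an $N$-minor and $r(M)>r(N)$, then $\si(M/f)$ is $3$-connected with an $N$-minor for some $f$.
\item[(d)] {\rm(\cite[Section 4.3]{Oxley})} If $K$ is a connected minor of a connected matroid $G$ and $e\in E(G)-E(K)$, then $G\del e$ or $G/e$ is connected and has $K$ as a minor.
\end{enumerate}
\end{lemma}

The next lemma collects standard properties of $2$-sums~\cite[Sections 7.1 and 8.3]{Oxley}.

\begin{lemma}\label{twosum}
Let $(A,B)$ be a $2$-separation of a connected matroid $G$, and write $G=G_A\oplus_2G_B$ with basepoint $p$. Let $K$ be a connected minor of $G$ with $|E(K)|\ge2$ and $|E(K)\cap A|\le1$.
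\begin{enumerate}
\item[(a)] For $a\in A$, relabelling $p$ as $a$ turns $G_B$ into a minor of $G$. If $E(K)\cap A\subseteq\{a\}$, this matroid has $K$ as a minor.
\item[(b)] If $G'$ arises from $G$ by removing elements of $A$ and $\lambda_{G'}(B)=1$, then $G'$ has a $K$-minor. This applies to $G/e$ for $e\in A-\cl(B)$, and to $G\del e$ for $e\in A-\cl^*(B)$.
\item[(c)] If a circuit $Q$ meets both $A$ and $B$, then $(Q\cap B)\cup p$ is a circuit of $G_B$.
\end{enumerate}
\end{lemma}

Each of our proofs builds a small connected minor $H$ and then bounds the number of elements needed to restore $3$-connectivity. Let $M$ be $3$-connected, let $H=M/C\del D$ be connected, and let $K$ be a $3$-connected minor of $H$ with at least four elements. We call $(H,K)$ \textbf{tight} if no proper $3$-connected minor of $M$ has $H$ as a minor. Put $W=C\cup D$, and let $M_w$ be $M/w$ for $w\in C$ and $M\del w$ for $w\in D$. Each $M_w$ is connected.

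A set is \textbf{small} if it contains at most one element of $K$. In a matroid having $K$ as a minor, every $2$-separation has a small part, and a $2$-separating set with at most two elements of $K$ is small. A \textbf{small side} of $H$ is a small part of a $2$-separation of $H$.

\begin{lemma}\label{witness}
If $(H,K)$ is tight and $w\in W$, then $M_w$ has a small $2$-separating set $A$ such that $A\cap E(H)$ is a small side of $H$.
\end{lemma}
\begin{proof}
It suffices to find a $2$-separation of $M_w$ with at least two elements of $H$ in each part. Suppose there is none. Let $G$ be a minimal connected minor of $M_w$ that has $H$ as a minor and has no such $2$-separation. If $G$ has a $2$-separation $(A,B)$, we may assume that $|A\cap E(H)|\le1$. Every $2$-separation of $G_B$ gives one of $G$ on replacing $p$ by $A$, so a relabelled $G_B$ contradicts the choice of $G$ by Lemma~\ref{twosum}(a). Thus $G$ is $3$-connected, contrary to tightness.
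\end{proof}

Fix $S\subseteq E(H)$ with $|S|\ge2$. A \textbf{$w$-set} is a small set that contains $S$ and is $2$-separating in $M_w$. The ordering below is a version of the blocking and bridging sequences of~\cite{GGK,GHW}.

\begin{lemma}\label{chain}
Suppose that $(H,K)$ is tight and that each $w\in W$ has a $w$-set. Then there are an ordering $w_1,\dots,w_k$ of $W$ and minimal $w_i$-sets $A_i$ with the following properties, where $B_i=E(M)-(A_i\cup w_i)$.
\begin{enumerate}
\item[(a)] $A_i\cap W=\{w_1,\dots,w_{i-1}\}$ and $A_i\cup w_i\subseteq A_{i+1}$. If $A_i\cup w_i=A_{i+1}$, then exactly one of $w_i,w_{i+1}$ is in $C$.
\item[(b)] $\lambda_M(A_i)=\lambda_M(B_i)=2$. The element $w_i$ lies in $\cl(A_i)\cap\cl(B_i)$ if $w_i\in C$, and in $\cl^*(A_i)\cap\cl^*(B_i)$ if $w_i\in D$.
\item[(c)] For $i<k$, both $M/w_i$ and $M\del w_i$ have $K$-minors.
\item[(d)] If $q\in B_i$ lies in $\cl(A_i)\cup\cl^*(A_i)$, then $q\in E(H)$ and $A_i\cup q$ is a $w_i$-set.
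\item[(e)] If $w_i\in C$ and $r(A_i)\ge3$, then $\co(M\del w_i)$ is $3$-connected. If $w_i\in D$ and $r^*(A_i)\ge3$, then $\si(M/w_i)$ is $3$-connected.
\item[(f)] If $S$ is the only small side of $H$, then $A_i=S\cup\{w_1,\dots,w_{i-1}\}$ and $B_i$ avoids $\cl(A_i)\cup\cl^*(A_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $w\in W-U$ is \emph{attached} to $U$ if $w\in C\cap\cl(U)$ or $w\in D\cap\cl^*(U)$. Equivalently, $\lambda_{M_w}(U)=\lambda_M(U)-1$. Since $M$ is $3$-connected, $w$ is attached to each $w$-set and to its complement in $M_w$, which gives (b). Removing two attached elements lowers $\lambda(U)$ by two. As $H$ is connected, we obtain:
\begin{itemize}
\item[$(*)$] if $\lambda_M(U)\le2$ and both $U$ and its complement meet $E(H)$, then at most one element is attached to $U$.
\end{itemize}

Choose a minimal $w$-set for each $w$. Let $A,A'$ be those of distinct $w,w'$, and let $B,B'$ be their complements in $M_w,M_{w'}$. Both $A\cap A'$ and $B\cap B'$ have at least two elements of $H$. By submodularity, $A\cup A'$ and $B\cup B'$ are $3$-separating in $M$. Applying $(*)$ to both sets shows that exactly one of $w\in A'$ and $w'\in A$ holds. Say $w\in A'$. Then $w$ is attached to $B\cup B'$, whose complement in $M_w$ is $A\cap A'$. So $A\cap A'$ is a $w$-set, and $A\subseteq A'$ by minimality. This gives the ordering. The last assertion of (a) follows from $(*)$ for $A_i$.

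If $i<k$ and $w_i\in D$, then $w_i\in\cl^*(A_i)$, so $w_i\notin\cl(B_{i+1})$. Lemma~\ref{twosum}(b), applied in $M_{w_{i+1}}$, gives a $K$-minor of $M/w_i$. With duality, this proves (c).

For (d), assume by duality that $q\in\cl(A_i)$, and suppose that $q=w_j$, where $j>i$. If $q\in C$, then $(*)$ fails for $A_i$. If $q\in D$, then $q\in\cl^*(B_j)$, contrary to orthogonality. So $q\in E(H)$. The set $A_i\cup q$ is $2$-separating in $M_{w_i}$ and has at most two elements of $K$, so it is small. This proves (d), and (f) follows.

Finally, $B_i$ contains three elements of $K$. In the first case of (e), both $A_i$ and $B_i$ therefore have rank at least two in $M/w_i$. So $\si(M/w_i)$ is not $3$-connected, and Lemma~\ref{known}(a) applies. The second case is dual.
\end{proof}

\begin{lemma}\label{series}
In Lemma~\ref{chain}, suppose that $S$ is a series pair of $H$ and $A_1=S$. Then $w_1\in D$ and $T^*=S\cup w_1$ is a triad of $M$. Suppose also that $k\ge2$ and $A_2=T^*$. Then $w_2\in C\cap\cl(T^*)$, and $M/e$ has a $K$-minor for all $e\in T^*$. If, moreover, $\si(M/e)$ is not $3$-connected for some $e\in T^*$, then we can write $S=\{a,b\}$ so that:
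\begin{enumerate}
\item[(a)] $\Delta=\{w_1,a,w_2\}$ is a triangle and $\si(M/b)$ is $3$-connected;
\item[(b)] $\co(M\del w_2)$ is $3$-connected with a $K$-minor;
\item[(c)] each triad containing $w_2$ has the form $\{w_2,e,q\}$ with $e\in\{w_1,a\}$ and $q\in B_2$, and two such triads share only $w_2$;
\item[(d)] $M\del w_1/w_2/a=M/\Delta$, and relabelling $b$ as $a$ turns this matroid into $M\del w_1/w_2/b$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $S$ is independent in $H$, so it spans no element of $C$. The assertions on $w_1$ and $w_2$ now follow from Lemma~\ref{chain}(a,b). The cocircuit $T^*$ avoids $\cl(B_2)$, so $M/w_2/e$ has a $K$-minor for all $e\in T^*$ by Lemma~\ref{twosum}(b).

Under the last hypothesis, Lemma~\ref{known}(b) shows that the unique circuit in $T^*\cup w_2$ is a triangle. It is not $S\cup w_2$, and (a) follows. Since $a$ is a loop of $M/w_2/w_1$, the matroid $M/\Delta=M\del w_2/w_1,a$ has a $K$-minor. Lemma~\ref{chain}(e) completes (b). A triad containing $w_2$ meets both $B_2$ and $\Delta-w_2$ by orthogonality. Two such triads with two common elements would form a $4$-element set of corank two meeting $\Delta$, so (c) holds. Part (d) holds because $S$ is a series pair of $M\del w_1$.
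\end{proof}

A \textbf{$5$-fan} is a sequence $P=(u_1,s_1,u_2,s_2,u_3)$ of distinct elements in which $\{u_1,s_1,u_2\}$ and $\{u_2,s_2,u_3\}$ are triads and $\Delta=\{s_1,u_2,s_2\}$ is a triangle. Its \textbf{rim} is $R=\{u_1,u_2,u_3\}$ and its \textbf{spokes} are $s_1$ and $s_2$. In any minor using $P$, no circuit meets either of the two triads in exactly one element. In such a minor, therefore, $\Delta$ is a triangle, and a circuit avoiding the spokes contains all or none of $R$. If $P$ lies in a $3$-connected matroid with at least seven elements, then $\lambda(P)=2$, $r(P)=4$, $r^*(P)=3$, and $R$ is independent.

For a matroid $G$ with an $N$-minor, let $c_X(G)$ be the minimum of $|E(G)-(E(N')\cup X)|$ over its $N$-minors $N'$.

\begin{proof}[Proof of Theorem~\ref{using}]
We may assume that no proper $3$-connected minor of $M$ uses $X$ and has an $N$-minor. This gives the following claim and its dual.

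\begin{claim}\label{u1}
If $e\notin X$ and $\si(M/e)$ is $3$-connected with an $N$-minor, then $e$ is in a triangle with two elements of $X$.
\end{claim}

We use induction on $t$, and include the assertion that $c_X(M)=0$ for $t=1$. Fix $x\in X$, and let $K$ be a minimal $3$-connected minor of $M$ that uses $X-x$ and has an $N$-minor. By Lemma~\ref{known}(d), $M$ has a connected minor $H$ with ground set $E(K)\cup x$ and with $K$ as a minor. If $H$ is $3$-connected, then $M=H$ and $c_X(M)\le c_{X-x}(K)$.

Otherwise we may assume by duality that $K=H/x$. Then $H$ has a unique small side, which is a series pair $S=\{x,s\}$. If $s\notin X$, then $H/s$ contradicts the minimality of $M$. So $s\in X$, and the case $t=1$ is complete. The pair $(H,K)$ is tight, so Lemmas~\ref{witness} and~\ref{chain} apply, and $c_X(M)\le c_{X-x}(K)+k$.

\begin{claim}\label{u2}
If $k\ge2$, then $k=2$ and $M$ has a $5$-fan $(b,w_1,a,w_2,q)$ with $S=\{a,b\}$ and $q\in X$.
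\end{claim}
\begin{subproof}
A triangle consisting of $w_1$ and two elements of $X$ would meet $T^*$ in exactly two elements. Its third element would lie in $B_2\cap\cl(A_2)$, contrary to Lemma~\ref{chain}(f). By~\ref{u1}, $\si(M/w_1)$ is not $3$-connected, so all of Lemma~\ref{series} applies. By the dual of~\ref{u1}, $w_2$ lies in a triad $\{w_2,a,q\}$ with $q\in X$. If $k\ge3$, then $q\in B_3\cap\cl^*(A_3)$, again contrary to Lemma~\ref{chain}(f).
\end{subproof}

Thus $k\le2$, and $k\le1$ when $t=2$. This proves the bound $2t-3$. It also reduces the binary bound to the case $t=3$.

Suppose that $M$ is binary, $t=3$ and $c_X(M)=3$. Then $k=2$, $c_{X-x}(K)=1$, and $X$ is the rim of the fan $P$ in~\ref{u2}. By Lemma~\ref{series}(d) we may identify $K$ with $M/\Delta$, and $X-x$ with $\{b,q\}$. The argument for $t=2$, applied to $K$, gives an element $w\notin P$ for which one of the following holds.

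\emph{The set $\{b,q,w\}$ is a triangle of $K$, and $K/w$ has an $N$-minor.} Then $P$ is $2$-separating in $M/w$ and contains at most one element of this $N$-minor. Some circuit of $M$ consists of $b,q,w$ and a subset of $\Delta$. As it meets both triads of $P$ evenly, this subset is $\{a\}$ or $\{w_1,w_2\}$. Since $M$ is binary, $w\in\cl(X)$ in both cases. In $M/w/X=M\del w/X$, the set $\{w_1,w_2\}$ has rank one and corank two. By Lemma~\ref{twosum}(b), $M\del w$ has an $N$-minor.

\emph{The set $\{b,q,w\}$ is a triad of $K$, and $K\del w$ has an $N$-minor.} Then $P$ is $2$-separating in $M\del w$ and contains at most one element of this $N$-minor. The symmetric difference of $\{b,q,w\}$ and the two triads of $P$ is a triad $\{w,w_1,w_2\}$. In $M\del w,w_1,w_2=M/w\del w_1,w_2$, the set $X$ is independent and has corank one. By Lemma~\ref{twosum}(b), $M/w$ has an $N$-minor.

As in Lemma~\ref{chain}(e), $\co(M\del w)$ is $3$-connected in the first case and $\si(M/w)$ is $3$-connected in the second. By~\ref{u1} and its dual, $w\in\cl(P)\cap\cl^*(P)$ in both. Hence $\lambda(P\cup w)\le1$. At least three elements lie outside $P\cup w$, a contradiction.
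\end{proof}

We call a minor $G$ of $M$ \textbf{$X$-good} if it is $3$-connected, has an $N$-minor and satisfies $G|X=M|X$. We call $M$ \textbf{$X$-minimal} if its only $X$-good minor is $M$ itself. In an $X$-minimal matroid,
\begin{equation}\label{min}
\text{if $\si(M/e)$ is $3$-connected with an $N$-minor, then $e\in\cl(X)$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{threeconn}]
Let $H$ be a minimal connected minor of $M$ that satisfies $H|X=M|X$ and has an $N$-minor $K$. Then $H$ is simple. For $e\in\cl_H(X)-X$, the matroid $H\del e$ is connected, so it has no $N$-minor.

Put $Y=E(H)-(E(K)\cup X)$. By Lemma~\ref{known}(d) and minimality, $Y\subseteq\cl_H(X)$, so every element of $Y$ is contracted in forming $K$. If $Y$ were dependent, one of its elements could be deleted instead. If $Y$ spanned $X$, then $K$ would be a minor of $H/Y\del X=H/X\del Y$. Both are impossible, so $|Y|\le r(X)-1$. If $H$ is $3$-connected, then $M=H$ and (a) holds.

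Otherwise let $A$ be any small side of $H$. Since $H|(X\cup Y)$ is $3$-connected, $A$ or its complement contains at most one element of $X\cup Y$. In the first case $A$ has two elements, one of which is spanned by the complement of $A$, so $A$ is a parallel pair. Thus the second case holds, and $A\cup X\cup Y$ is $2$-separating and small. By Lemma~\ref{twosum}(b), deleting from $H$ any element of this set that lies in $\cl_H(X)-X$ leaves an $N$-minor. Hence $Y=\emptyset$, and $A-X$ avoids $\cl_H(X)$.

The pair $(H,K)$ is tight. Each set given by Lemma~\ref{witness} spans $X$ and misses at most one element of it, so its union with $X$ is a $w$-set for $S=X$. Apply Lemma~\ref{chain}. An element of $A_1-X$ would not be spanned by $X$ and could be dropped from $A_1$, so $A_1=X$. As $H|X=M|X$, no element of $C$ is spanned by $X$. Thus $w_1\in D$ and $w_1\in\cl^*(X)\cap\cl^*(B_1)$, whence $w_1\notin\cl(X)$. Since $r^*(X)=2+|X|-r(X)\ge3$, the matroid $\si(M/w_1)$ is $3$-connected. By~\eqref{min}, $M/w_1$ has no $N$-minor. So $k=1$ by Lemma~\ref{chain}(c), and (b) holds.

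Now let $M|X$ be a projective geometry as in the statement. Then $X$ is a flat, so $Z=\emptyset$ in case (a). In case (b), the subspaces spanned by $X$ and $B_1$ meet in a point $x\in X$. By Lemma~\ref{twosum}(a), $M|(B_1\cup x)$ has an $N$-minor. As $w_1\notin\cl(B_1)$, so does $M/w_1$, a contradiction.
\end{proof}

The first of the next two lemmas reduces Theorem~\ref{restriction} to independent sets.

\begin{lemma}\label{add}
Let $I$ be a basis of a simple restriction $M|X$ of a matroid $M$. If $G$ is an $I$-good minor of $M$, then $M$ has an $X$-good minor $G'$ with $c_X(G')\le c_I(G)$.
\end{lemma}
\begin{proof}
Write $G=M/C\del D$ with $C$ independent. Then $C\cup I$ is independent, so $C$ avoids $X$ and $(M/C)|X=M|X$. Let $G'$ be a simplification of $(M/C)|(E(G)\cup X)$ that uses $X$. It consists of $X$ and a spanning copy of $G$, in which some elements have been replaced by parallel elements of $X$. The lemma follows.
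\end{proof}

\begin{lemma}\label{lift}
Let $M$ be $X$-minimal, with a $5$-fan $(u_1,s_1,u_2,s_2,u_3)$ whose rim lies in $X$ and whose spokes lie outside $\cl(X)$. Then $(M/\Delta)|(X-u_2)=(M|X)/u_2$. If $M/\Delta$ has an $(X-u_2)$-good minor, then $M/\Delta$ is $(X-u_2)$-minimal and $c_X(M)\le c_{X-u_2}(M/\Delta)+2$.
\end{lemma}
\begin{proof}
The first assertion holds because $s_1\notin\cl(X)$. Let $G=M/\Delta/C\del D$ be any $(X-u_2)$-good minor of $M/\Delta$, and put $G'=M/C\del D$. Then $r_{G'}(X)\ge r_G(X-u_2)+1=r_M(X)$, so $G'|X=M|X$. It remains to show that $G'$ is $3$-connected, for then $G'=M$ and $G=M/\Delta$.

Let $A$ be a part of a $1$- or $2$-separation of $G'$ with $|A\cap E(G)|\le1$. Suppose that $|A\cap\Delta|\ge2$. Then $\lambda_{G'}(A\cup\Delta)\le1$. However, the coindependent set $\{u_1,u_3\}$ lies in the coclosure of $\Delta$ and in that of $E(G)-A$, so $\lambda_{G'}(A\cup\Delta)\ge2$.

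Thus $|A\cap\Delta|\le1$, and $A$ contains a circuit or cocircuit with at most two elements. Such a circuit would give a loop of $G$. Such a cocircuit avoids $\Delta$ by orthogonality and would give a coloop of $G$.
\end{proof}

Theorem~\ref{restriction} will be proved by adding the elements of an independent set one at a time. Each step needs at most two new elements unless a particular $5$-fan appears. The next lemma deals with that fan. From now on, either $\eps=0$ and the matroids are arbitrary, or $\eps=1$ and they are binary.

\begin{lemma}\label{fan}
Let $P=(u_1,s_1,u_2,s_2,u_3)$ be a $5$-fan of $M$, and let $X=J\cup R$, where $J\cap P=\emptyset$. Suppose that:
\begin{enumerate}
\item[(i)] $X$ contains exactly one circuit $Q$, and $R\subsetneq Q$;
\item[(ii)] $M$ is $X$-minimal;
\item[(iii)] some $(J\cup u_1)$-good minor of $M$ is a minor of $M/\Delta\del u_3$.
\end{enumerate}
Assume that Theorem~\ref{restriction} holds for independent sets of size at most $|J|$. Then $c_X(M)\le2|J|+1-\eps$.
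\end{lemma}
\begin{proof}
We use induction on $|J|$. By (iii), $r(X\cup\Delta)\ge|J|+3>r(X)$, so the spokes lie outside $\cl(X)$. If $|J|=1$, then $T=X-u_2$ is a triangle of $M/\Delta$. By (iii) and Lemmas~\ref{add} and~\ref{lift}, $M/\Delta$ is $T$-minimal. Theorem~\ref{threeconn} gives $c_T(M/\Delta)\le1-\eps$, so $c_X(M)\le3-\eps$.

Let $|J|\ge2$. Applying Theorem~\ref{restriction} to the minor in (iii), we get a $J$-good minor $K$ of $M/\Delta\del u_3$ with $c_J(K)\le2|J|-2-\eps$. Form $H=M/C\del D$ by performing only those deletions and contractions leading to $K$ that involve elements outside $P$. Then $E(H)=E(K)\cup P$ and $E(K)\cap P\subseteq\{u_1\}$.

The set $J\cup\{u_1,u_2\}$ is independent in $H$, so $H|X=M|X$. In particular, $C$ avoids $\cl(X)$. The circuits $Q$ and $\Delta$ show that $H$ is connected, and $(H,K)$ is tight by (ii). Since $c_X(M)\le c_J(K)+2+|W|$, we may assume that $|W|\ge2$.

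In the next two claims, $G$ is $H$ or one of the matroids $M_w$, and $A$ is a small $2$-separating set of $G$.

\begin{claim}\label{f1}
If $|A\cap P|\ge2$, or if $\{u_1,z\}\subseteq A$ and $Q=R\cup z$, then $A\cup P$ is small and $2$-separating in $G$.
\end{claim}
\begin{subproof}
Let $P'=P$ in the first case and $P'=P\cup z$ in the second, so that $\lambda_M(P')=2$. If $\lambda_G(P')=2$, then $\lambda_G(A\cap P')=\lambda_M(A\cap P')\ge2$. Otherwise $\lambda_G(P')\le1\le\lambda_G(A\cap P')$. In both cases submodularity gives $\lambda_G(A\cup P')\le1$. Finally, $A\cup P'=A\cup P$ has at most two elements of $K$.
\end{subproof}

\begin{claim}\label{f2}
Suppose that $P\subseteq A$ and $z\in A\cap J$. Then no circuit $Q'$ of $G$ meeting $A$ satisfies $\emptyset\ne Q'-A\subseteq J$. In particular, $Q=R\cup z$.
\end{claim}
\begin{subproof}
Otherwise, by Lemma~\ref{twosum}(a,c), the subset $(Q'-A)\cup z$ of $J$ is dependent in $K$. Taking $Q'=Q$ gives $Q\subseteq A$, and $A\cap J=\{z\}$ as $A$ is small.
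\end{subproof}

\begin{claim}\label{f3}
A small side of $H$ with at most one element of $P$ is a series pair $\{u_1,z\}$ with $z\in Q\cap J$. There is at most one such pair.
\end{claim}
\begin{subproof}
Such a side is a pair $\{u,z\}$ with $u\in P$ and $z\in E(K)-P$. The triads of $P$ prevent it from being a parallel pair, so it is a series pair. Orthogonality with $\Delta$ and $Q$ gives $u\in\{u_1,u_3\}$ and $z\in Q$. As $K$ is a minor of $H\del u_3$, we have $u=u_1$. Two such pairs would give a series pair in $K$.
\end{subproof}

\emph{Case 1: $H$ has a series pair $S=\{u_1,z\}$ with $z\in J$ and $Q\ne R\cup z$.}
If a small side $A$ had two elements of $P$, then $A\cup P\cup z$ would be small and $2$-separating by~\ref{f1}, contrary to~\ref{f2}. So $S$ is the only small side of $H$, and $H/z$ is $3$-connected. Since $K$ is cosimple, $K=H/\Delta/u_1\del u_3$. Thus $H/z/\Delta\del u_3$ is $K$ with $z$ relabelled as $u_1$.

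Apply Lemmas~\ref{chain} and~\ref{series}. As $w_2\notin\cl(X)$ and $S\subseteq X$, we have $w_1\notin\cl(X)$. By~\eqref{min}, $\si(M/w_1)$ is not $3$-connected. So there is a triangle $\Delta'=\{w_1,a,w_2\}$ with $a\in S$, and $a=z$ by orthogonality with $\{u_1,s_1,u_2\}$.

If no triad contained $\{w_2,z\}$, then $M\del w_2$ or $M\del w_2/w_1$ would be $X$-good by Lemma~\ref{series}(b,c). Hence there is a triad $\{w_2,z,q\}$, and $q\in Q$ by orthogonality. Now $(u_1,w_1,z,w_2,q)$ is a $5$-fan, and $H/z$ is an $(X-z)$-good minor of $M/\Delta'$. By Lemma~\ref{lift}, $M/\Delta'$ equals $H/z$ and is $(X-z)$-minimal. It has $P$ as a $5$-fan and satisfies (i)--(iii) with $J-z$ in place of $J$. By induction and Lemma~\ref{lift},
\[c_X(M)\le 2(|J|-1)+1-\eps+2=2|J|+1-\eps.\]

\emph{Case 2: $H$ has no such series pair.}
By Lemma~\ref{witness}, \ref{f1} and~\ref{f3}, each $w\in W$ has a $w$-set for $S=P$. Apply Lemma~\ref{chain}, where $k\ge2$. The set $A_1-P$ lies in $E(K)$ and has at most one element.

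Suppose that $w_1\in D$. By Lemma~\ref{chain}(c,e) and~\eqref{min}, $w_1\in\cl(X)$. Take a circuit $Q'$ with $w_1\in Q'\subseteq(X-u_3)\cup w_1$. It avoids $u_3$ and the spokes, so it avoids $P$. As $w_1\in\cl^*(A_1)$, it meets $A_1$ in an element $z\in J$. Since $Q'\subseteq\cl(X)$, it remains a circuit in $M_{w_2}$. But $Q'\cap A_2=\{w_1,z\}$ and $|Q'|\ge3$, contrary to~\ref{f2}.

Thus $w_1\in C$, and $\co(M\del w_1)$ is $3$-connected with an $N$-minor. By (ii), $w_1$ lies in a triad. By orthogonality, any such triad has the form $\{w_1,u,q\}$ with $u\in A_1-\Delta$ and $q\in B_1$. Note that $q\in\cl^*(A_2)$.

Suppose that $q\ne w_2$. Either $q\in A_2$ or Lemma~\ref{chain}(d) applies. In both cases $q\in E(K)$ and $A_2\cup q$ is a $w_2$-set. This set is small, so $A_1=P$ and $u\in R$. Orthogonality gives $q\in Q\cap J$, and then $Q=R\cup q$ by~\ref{f2}. So $q$ lies in both the closure and the coclosure of the $3$-separating set $P\cup w_1$. Hence $\lambda_M(P\cup\{w_1,q\})\le1$, a contradiction.

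Therefore $q=w_2$. By orthogonality $u\notin Q$, so $u$ is the element of $A_1-P$, and $u\notin J$ by~\ref{f2}. Thus $\{w_1,u,w_2\}$ is the only triad containing $w_1$, and it avoids $X$. It follows that $w_2\notin\cl(X)$ and that $M\del w_1/w_2$ is $X$-good, contrary to (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{restriction}]
By Lemma~\ref{add}, it suffices to treat an independent set $I$, say of size $t$. For $t=2$, Theorem~\ref{using} gives the bound $1$. Let $t\ge3$, assume the result for smaller independent sets, and put $h=2t-4-\eps$. We may assume that $M$ is $I$-minimal. Suppose for a contradiction that $c_I(M)>h+2$.

\begin{claim}\label{r1}
For some $x\in I$, some $(I-x)$-good minor of $M$ is a minor of $M/x$.
\end{claim}
\begin{subproof}
Suppose not. If $r(M)=r(N)$, then $M$ consists of $I$ and a spanning $N$-minor, so $c_I(M)=0$. Hence Lemma~\ref{known}(c) gives an element $f$ such that $\si(M/f)$ is $3$-connected with an $N$-minor. By~\eqref{min} and our supposition, $f\in\cl(I)-I$.

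Let $Q$ be the circuit in $I\cup f$, and choose $x\in Q-f$. Induction, applied to a simplification of $M/f$, gives an $(I-x)$-good minor $K=M/f/C\del D$ with $c_{I-x}(K)\le h$. Choose $C$ independent in $M/f$. Then $x\notin C$, and $H=M/C\del(D-x)$ satisfies $H|(I\cup f)=M|(I\cup f)$. So $H$ is connected and $\si(H/f)$ is $3$-connected. If $\si(H)$ is $3$-connected, then $M=H$ and $c_I(M)\le h+1$.

Thus $H$ has a $2$-separation $(A,B)$ with $r(A),r(B)\ge2$ and $|A\cap E(K)|\le1$. As $B\cup f$ spans $H$, we get $r(A)=2$, $r(B)=r(H)-1$ and $f\notin\cl(B)$. The cocircuit $E(H)-\cl(B)$ meets $Q-f$, say in $s$. Both $\si(H/s)$ and $\si(H/f)$ are isomorphic to the simplification of the $2$-sum part $H_B$. So a simplification of $H/s$ is $(I-s)$-good, a contradiction.
\end{subproof}

By~\ref{r1} and induction, there is an $(I-x)$-good minor $K$ of $M/x$ with $c_{I-x}(K)\le h$.

\begin{claim}\label{r2}
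$M$ has a connected minor $H$ for which either
\begin{enumerate}
\item[(A)] $H/x=K$; or
\item[(B)] $H/x\del v=K$, where $\{x,v\}$ is a series pair of $H$.
\end{enumerate}
\end{claim}
\begin{subproof}
Let $H$ be a minimal connected minor using $x$ such that $K$ is a minor of $H/x$. Suppose that some $e\ne x$ is contracted in forming $K$. By minimality, the component of $H/e$ containing $E(K)$ does not contain $x$. So $H$ is a parallel connection at $e$ of connected matroids $H_1$ and $H_2$, where $x\in E(H_1)$ and $K$ is a minor of $H_2/e$. Relabelling $e$ as $x$ turns $H_2$ into a minor of $H$, contrary to minimality.

Thus $K$ is a spanning restriction of $H/x$. If $x\in\cl_H(E(K))$, then $H|(E(K)\cup x)$ is connected and (A) holds. Otherwise $E(H)-\cl_H(E(K))$ is a cocircuit containing $x$. As $H$ is connected, this cocircuit has an element $v\ne x$ that is not parallel to $x$. Then $H|(E(K)\cup\{x,v\})$ is connected and (B) holds.
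\end{subproof}

The set $I$ is independent in $H=M/C\del D$, so $(H,K)$ is tight and $C$ avoids $\cl(I)$. In case (A) we have $c_I(M)\le h+|W|$, so $|W|\ge3$. In case (B) we have $c_I(M)\le h+1+|W|$, so $|W|\ge2$.

In case (A), the only small side of $H$ is a series pair $S=\{x,s\}$. In case (B), put $S=\{x,v\}$. Here $H/x$ is cosimple, so each small side is $S$ or $S\cup y$ with $y\in E(K)$. In both cases Lemmas~\ref{witness} and~\ref{chain} apply.

\begin{claim}\label{r3}
$A_1=S$ and $A_2=S\cup w_1$.
\end{claim}
\begin{subproof}
Only case (B) needs proof. If $A_1=S\cup y$, then $\lambda(A_1)=1$ in both $H$ and $M_{w_1}$. So $S$ is a series pair of $M_{w_1}$, contrary to the minimality of $A_1$. Thus $A_1=S$, $w_1\in D$, and $T^*=S\cup w_1$ is a triad.

Suppose that $A_2=T^*\cup y$. Since $r^*_H(S\cup y)=2$, we have $r^*_M(A_2)\ge3$. As $\lambda_M(A_2)=2$, it follows that $r_M(A_2)=r^*_M(A_2)=3$. If $w_2\in D$, then $S\cup y$ has corank one in $M\del w_1,w_2$, which is impossible. So $w_2\in C$ and $w_2\in\cl(A_2)=\cl(T^*)$. Then $T^*$ is a $w_2$-set, contrary to the minimality of $A_2$.
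\end{subproof}

As $w_2\in\cl(T^*)-\cl(I)$, some element of $T^*$ lies outside $\cl(I)$. By~\eqref{min}, all of Lemma~\ref{series} applies and, in its notation, $b\in\cl(I)$. In case (B), $x$ is a coloop of $M\del v,w_1$, so
\begin{equation}\label{caseB}
K\text{ is a minor of }M\del T^*/w_2=M/\Delta\del b.
\end{equation}

\begin{claim}\label{r4}
There is a triad $\{w_2,e,q\}$ with $e\in\{w_1,a\}\cap\cl(I)$. In case {\rm(A)}, $q=w_3\in\cl(I)$.
\end{claim}
\begin{subproof}
By minimality and Lemma~\ref{series}(b,c), $w_2$ lies in one or two triads. If $\{w_2,e,q\}$ is the only one, then $M\del w_2/e$ and $M\del w_2/q$ are $3$-connected with $N$-minors, so $e,q\in\cl(I)$. In case (A), Lemma~\ref{chain}(f) for $A_3$ shows that every triad containing $w_2$ contains $w_3$. So there is only one, and the claim holds.

It remains to treat case (B) with two triads $\{w_2,a,q\}$ and $\{w_2,w_1,q'\}$. The set $\{q,q'\}$ has corank at most one in $M\del T^*$. By~\eqref{caseB} it is not contained in $E(K)$, and hence not in $I$. The matroid $M\del w_2/w_1,a$ is $3$-connected with an $N$-minor, but it is not $I$-good. So either $a\in I$ or $I\cup\{w_1,a\}$ contains a circuit. Such a circuit cannot contain both $w_1$ and $a$, for orthogonality would then put both $q$ and $q'$ in $I$. Hence $w_1$ or $a$ lies in $\cl(I)$.
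\end{subproof}

Write $\{e,e'\}=\{w_1,a\}$. Then $(b,e',e,w_2,q)$ is a $5$-fan with triangle $\Delta$ and rim $R=\{b,e,q\}$. Its spokes lie outside $\cl(I)$, since $e\in\cl(I)$ and $w_2\notin\cl(I)$. Its rim contains an element $\rho\in\cl(I)-I$. Indeed, in case (A) we take $\rho=w_3$. In case (B) we take one of $b$ and $e$, which is possible because $T^*\cap I=\{x\}$.

The circuit $Q$ in $X=I\cup\rho$ avoids the spokes, so it contains $R$. The containment is proper because $R$ is independent. Put $J=I-R$, so that $X=J\cup R$ and $|J|=t-2$. Conditions (i) and (ii) of Lemma~\ref{fan} hold, and we check (iii).

In case (A), $e\in I$ forces $e=a$, so $I=J\cup S$. Also $q=w_3\in D$ by Lemma~\ref{chain}(a). By Lemma~\ref{series}(d), relabelling $s$ as $b$ turns $K$ into a $(J\cup b)$-good minor of $M/\Delta\del q$. So (iii) holds with $(u_1,u_3)=(b,q)$. In case (B), $\{x,\rho\}=\{b,e\}$ and $I-x=J\cup q$. By~\eqref{caseB}, (iii) holds with $(u_1,u_3)=(q,b)$.

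Lemma~\ref{fan} now gives
\[c_I(M)\le c_X(M)+1\le2(t-2)+2-\eps=h+2.\]
This contradiction proves the theorem.
\end{proof}

\section{Sharpness}\label{sharp}

Fix $t\ge3$, put $n=t-2$, and let $m\ge3n+5$. Take $K_{m,m}$ with edge set $B$, and choose three vertices $b,c,d$ in one colour class $U$. Form a graph $G$ by adding vertices $a,v_1,\dots,v_n$ and the set of edges
\[A=\{ab,ac,ad\}\cup\{av_j,bv_j,cv_j:1\le j\le n\}.\]
Both $G$ and $G/ad$ are simple and $3$-connected. The vertices $v_j$ are attached as in the graphic extremal examples of Boros and Oxley~\cite{BO}.

Put $L_1=M(G)$ and $N_1=M(K_{m,m})$. Represent $L_1$ over $\mathbb R$ by taking the vertices as a basis and assigning the vector $u-v$ to each edge $uv$. Let $L_2$ be the extension of $L_1$ by the vector $e=b+c-2d$, and put $N_2=(L_2|(B\cup e))/e$. The matroids $L_2$, $L_2/ad$ and $L_2|(B\cup e)$ are $3$-connected. So is $N_2$, because $N_1$ is vertically $4$-connected and $e$ is in no triangle of $L_2|(B\cup e)$.

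\begin{lemma}\label{rigid}
For $i\in\{1,2\}$, let $L$ be a $3$-connected minor of $L_i$ that has an $N_i$-minor and uses at least two elements of $A$. Then $L$ uses $E(L_i)-A$.
\end{lemma}
\begin{proof}
Let $i=1$, and consider a $K_{m,m}$-minor of $G$. A branch set inside $\{a,v_1,\dots,v_n\}$ would have at most $n+3<m$ neighbours. So each branch set contains exactly one vertex of the original $K_{m,m}$. The original vertices outside $U$ are then branch sets by themselves, and each needs all of its $m$ edges. Thus the minor uses $B$.

Let $i=2$, and take distinct vertices $y,y'$ of $K_{m,m}$ outside $U$. In $N_2/y'b$, the edges $yb,yc,yd,y'c$ form a $4$-point line. Hence $N_2$ remains non-binary after any one element is deleted. As $L_2\del e$ is graphic, $e$ must be contracted in forming any $N_2$-minor of $L_2$.

Now $(A,B)$ is a $2$-separation of $L_2/e$. Its $2$-sum part $F$ on the side of $B$ is the extension of $N_2$ by the point $b-d$. As $m^2>|A|+1$, an $N_2$-minor has at most one element in $A$. If it avoids some $g\in B$, then Lemma~\ref{twosum}(a) and a count of elements show that $N_2$ is isomorphic to $F/g$ or $F\del g$. The first has smaller rank than $N_2$. The second has a cocircuit with fewer than $m$ elements, among the edges at the end of $g$ outside $U$. But every cocircuit of $N_2$ contains a bond of $K_{m,m}$, so it has at least $m$ elements.

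Thus $L$ uses $B$, and $e$ is not deleted in forming $L$. Nor is $e$ contracted, for otherwise $(A\cap E(L),B)$ would be a separation of $L$ of order at most two.
\end{proof}

We first treat Theorem~\ref{restriction}. Let $M=L_i^*$, $N=N_i^*$ and $X=\{ab,ad,av_1,\dots,av_n\}$. As $X\cup ac$ is a cocircuit of $L_i$, the set $X$ is independent in $M$ and has rank $t$. Let $L$ be the dual of an $X$-good minor of $M$. Since $X$ is coindependent in $L$, the edge $ac$ is not deleted in forming $L$ from $L_i$.

Suppose that $bv_j$ or $cv_j$ is removed. As $L$ is cosimple, one of them is contracted. Contracting $bv_j$ makes $\{av_j,ab\}$ dependent. Contracting $cv_j$ makes $\{av_j,ac\}$ dependent, and $ac$ is kept or contracted. In each case $L$ is not simple. So all the edges $bv_j$ and $cv_j$ are kept. Then $ac$ is kept too, since contracting it makes $\{av_1,cv_1\}$ dependent. By Lemma~\ref{rigid}, $L=L_i$. Hence $M$ is $X$-minimal and
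\[c_X(M)\ge|E(M)|-|E(N)|-t=2t-4+i.\]
This is $2t-3$ for the cographic matroid $L_1^*$, and $2t-2$ for $L_2^*$.

For Theorem~\ref{using}, let $M=L_i/ad$, $N=N_i$ and $X=\{ab,ac,av_1,\dots,av_n\}$. In a $3$-connected minor that uses $X$ and has an $N$-minor, neither $bv_j$ nor $cv_j$ is contracted, since this would make two elements of $X$ dependent. By cosimplicity, neither is deleted. By Lemma~\ref{rigid}, the minor is $M$ itself, and
\[c_X(M)\ge|E(M)|-|E(N)|-t=2t-5+i.\]
This is $2t-4$ for the graphic matroid $L_1/ad$, and $2t-3$ for $L_2/ad$.

\begin{thebibliography}{99}
\bibitem{Bixby} R. E. Bixby, A simple theorem on $3$-connectivity, \emph{Linear Algebra Appl.} 45 (1982), 123--126.
\bibitem{BC} R. E. Bixby and C. R. Coullard, Finding a small $3$-connected minor maintaining a fixed minor and a fixed element, \emph{Combinatorica} 7 (1987), 231--242.
\bibitem{BO} S. Boros and J. Oxley, On $k$-connected sets in matroids, arXiv:2610.29979.
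\bibitem{Costalonga} J. P. Costalonga, Vertically $N$-contractible elements in $3$-connected matroids, arXiv:1210.0023.
\bibitem{CZ} J. P. Costalonga and X. Zhou, Triangle-roundedness in matroids, \emph{Discrete Math.} 343 (2020), 111680; arXiv:1711.01618.
\bibitem{GGK} J. F. Geelen, A. M. H. Gerards and A. Kapoor, The excluded minors for $GF(4)$-representable matroids, \emph{J. Combin. Theory Ser. B} 79 (2000), 247--299.
\bibitem{GHW} J. Geelen, P. Hlin\v{e}n\'y and G. Whittle, Bridging separations in matroids, \emph{SIAM J. Discrete Math.} 18 (2005), 638--646.
\bibitem{LOR} M. Lemos, J. Oxley and T. J. Reid, On the $3$-connected matroids that are minimal having a fixed restriction, \emph{Graphs Combin.} 16 (2000), 285--318.
\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, 2011.
\bibitem{Reid} T. J. Reid, Triangles in $3$-connected matroids, \emph{Discrete Math.} 90 (1991), 281--296.
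\bibitem{Seymour} P. D. Seymour, Minors of $3$-connected matroids, \emph{European J. Combin.} 6 (1985), 375--382.
\bibitem{Whittle} G. Whittle, Stabilizers of classes of representable matroids, \emph{J. Combin. Theory Ser. B} 77 (1999), 39--72.
\end{thebibliography}

\end{document}
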